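\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand*{\fs}{\mathord{/}}
\newcommand*{\bs}{\mathord{\backslash}}
\newcommand*{\hole}{{\scriptstyle\Box}}
\newcommand*{\GG}{\mathcal G}
\newcommand*{\args}[1]{\langle #1\rangle}

\begin{document}

\title{A Short Proof of the Strong Equivalence of TAG and CCG}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Combinatory categorial grammar (CCG) and tree-adjoining grammar
  (TAG) generate the same binary tree languages up to relabeling.
  Maletti and Schiffer proved this and showed that one needs only
  first-order categories, rules of degree at most~2, and no lexicon
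  entries for the empty string.  A short proof with the same bounds is
  given.  The spines of the trees are described by a string grammar in
  Greibach normal form, whose productions are then read as secondary
  categories.  Both translations between CCG and simple monadic
  context-free tree grammars are derived from textbook facts about
  context-free string languages.
\end{abstract}

\maketitle

\section{Introduction}

In a combinatory categorial grammar (CCG)~\cite{Ste00}, a lexicon gives
each input symbol a finite choice of categories.  A category consists
of a target and a list of arguments.  A rule cancels the last argument
of a \emph{primary} category against an adjacent \emph{secondary}
category and appends whatever arguments the latter has left over.
Classical categorial grammar~\cite{BGS60} is the case in which nothing
is appended.  In general the argument list can grow without bound, and
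it behaves like a stack.

Vijay-Shanker and Weir~\cite{VW94} showed that CCG generates the same
string languages as tree-adjoining grammar (TAG)~\cite{JLT75}.  Their
grammars assign categories to the empty string, and such
\emph{$\varepsilon$-entries} are central to their construction.  For
trees, Kepser and Rogers~\cite{KR11} identified TAG with simple monadic
context-free tree grammar (sCFTG), and Kuhlmann, Maletti, and
Schiffer~\cite{KMS22} translated CCG into sCFTG.  Maletti and
Schiffer~\cite[Theorems~7.10 and~8.2]{MS22} supplied the translation in
the opposite direction and thus obtained \emph{strong equivalence}: up
to relabeling, the formalisms generate the same binary tree languages.
Their CCG has first-order categories, rules of degree at most~$2$,
lexical categories of arity at most~$3$, and no $\varepsilon$-entries.

We give a simpler proof of this theorem with all of these bounds.  The
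proof in~\cite{MS22} normalizes the tree grammar, extracts a
context-free language of spines (paths from a leaf upwards), and
converts it into a Moore push-down automaton with look-ahead and
normalized pop transitions.  Much of the effort is caused by the states
of that automaton, because after a pop the new state has to be
recovered from an argument that was pushed earlier.  We use a grammar
in Greibach normal form instead, which is a push-down automaton without
states.  Its productions with $0$, $1$, or~$2$ nonterminals on the right
become the secondary categories of rules of degree $0$, $1$, or~$2$, and
its leftmost derivations become the spines of the CCG.  Two colors,
which alternate from a spine to the spines attached to it, keep primary
and secondary categories apart.  No normal form for tree grammars is
needed, spines of length~$1$ are not a special case, and correctness is
a single induction.  The same description by spines gives a brief proof
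of the converse, so we do not rely on~\cite{KMS22} either.  The result
of Kepser and Rogers is used, as in~\cite{MS22}, only to pass between
sCFTG and TAG at the end.

Several ingredients are known.  Describing trees by context-free sets
of spines goes back to Weir's control grammars~\cite{Wei92} and to the
spine grammars of Fujiyoshi and Kasai~\cite{FK00}.  From~\cite{MS22} we
keep the plan of running a stack along each spine, the form of a lexical
category (the top category of its spine followed by at most one
argument), and the idea of recognizing primary categories by comparing
target and last argument.  The link between categorial grammar and
Greibach normal form is classical~\cite{BGS60,Gre65}, and
Fujiyoshi~\cite{Fuj06} gave a Greibach-like normal form for linear
monadic tree grammars.

\section{Preliminaries}

\subsection{String Languages}
For a set $N$, let $N^{\le k}$ be the set of strings over $N$ of length
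at most~$k$, including the empty string~$\varepsilon$.  We use three
standard facts~\cite{Ber79,HU79}.
\begin{enumerate}[label=(\roman*)]
\item Every context-free language without $\varepsilon$ is generated by
  a context-free grammar (CFG) in \emph{Chomsky normal form}, in which
  each right-hand side is one terminal or two nonterminals.
\item Push-down automata, with $\varepsilon$-moves allowed, accept
  exactly the context-free languages.
\item The context-free languages are closed under union and under
  finite-state transductions.  The latter include inverse homomorphisms
  and quotients by a letter.
\end{enumerate}

\subsection{Tree Languages}
A \emph{tree} over an alphabet $\Sigma$ is a symbol $\sigma\in\Sigma$ or
a term $\sigma(s,t)$ with $\sigma\in\Sigma$ and trees $s,t$.  Every
symbol may label both leaves and inner nodes, so ranked alphabets are a
special case.  The \emph{yield} of a tree is the string of its leaf
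labels.

A \emph{simple monadic context-free tree grammar} (sCFTG) $\GG$ over
$\Sigma$ has finite sets $N_0$ and $N_1$ of nullary and unary
nonterminals, a start nonterminal $S\in N_0$, and finitely many
productions $B\to r$.  Here $r$ is a tree that may also contain
nonterminals.  If $B\in N_1$, then $r$ has exactly one special
leaf~$\hole$, and otherwise it has none.  A derivation step replaces a
leaf $B\in N_0$ by~$r$, or a subtree $B(s)$ by $r$ with $s$ in place
of~$\hole$.  The language $T(\GG)$ consists of the trees over $\Sigma$
derivable from~$S$.  The spine grammars of~\cite{MS22} are particular
sCFTGs.

Let $D=\{\fs,\bs\}$ be the set of \emph{slashes}; an arbitrary slash is
written~$|$.  We use the postfix notation
\[
  s\,[\fs t]\,\sigma=\sigma(s,t),\qquad
  s\,[\bs t]\,\sigma=\sigma(t,s),\qquad
  s\,B=B(s),
\]
evaluated from left to right.  Given a path from a leaf to the root,
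called a \emph{spine}, a tree over $\Sigma$ can thus be written as
$\lambda_0\,[|_1t_1]\,\lambda_1\cdots[|_nt_n]\,\lambda_n$.  The
$\lambda_k$ are the labels on the spine, and the $t_k$ are its
\emph{side trees}.  We refer to the right as side~$\fs$ and to the left
as side~$\bs$.

\subsection{Combinatory Categorial Grammar}
Our definitions are those of~\cite{MS22}.  A \emph{category} over a
finite set $A$ of \emph{atoms} is an expression
$a\,|_1c_1\cdots|_kc_k$, where $a\in A$, $k\ge0$, and the $c_j$ are
categories.  It has \emph{target}~$a$, \emph{arguments} $|_jc_j$, and
\emph{arity}~$k$.  It is \emph{first-order} if all $c_j$ are atoms.  A
\emph{rule of degree~$k$} has one of the forms
\[
  \frac{a\,\xi\,|_1c_1\cdots|_kc_k}
       {a\,\xi\,\fs c\qquad c\,|_1c_1\cdots|_kc_k}
  \qquad\text{and}\qquad
  \frac{a\,\xi\,|_1c_1\cdots|_kc_k}
       {c\,|_1c_1\cdots|_kc_k\qquad a\,\xi\,\bs c}\enspace.
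\]
Here $a$ is an atom, $\xi$ is a variable that matches every sequence of
arguments, and each of $c,c_1,\dots,c_k$ is a category or a variable
that matches every category.  The \emph{output} is written above the
two inputs.  The input containing $\xi$ is \emph{primary}, and the other
is \emph{secondary}.

A \emph{CCG} $\GG=(\Sigma,A,R,I,\mathcal L)$ has a finite set $R$ of
rules, a set $I\subseteq A$ of \emph{initial} atoms, and a
\emph{lexicon}~$\mathcal L$, which is a finite relation between $\Sigma$
and categories.  In particular, it has no $\varepsilon$-entries unless
we say so.  The categories in $\mathcal L$ are called \emph{lexical}.  A
\emph{derivation tree} has lexical categories at its leaves, and each
inner node forms an instance of a rule together with its children.
Following primary children down from the root, we see that the
derivation trees are exactly the trees
\begin{equation}\label{eq:der}
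  c_0\,[|_1d_1]\,c_1\cdots[|_nd_n]\,c_n\qquad(n\ge0)
\end{equation}
in which $c_0$ is lexical, each $d_k$ is a derivation tree, and some
rule combines the primary category $c_{k-1}$ with the root of $d_k$ on
side $|_k$ into~$c_k$.

A \emph{category relabeling} is a map $\rho$ from categories to an
alphabet such that $\rho(c)$ depends only on the target of $c$ and its
last argument, if there is one.  Applying $\rho$ to every node of the
derivation trees with root in $I$ gives the tree
language~$T_\rho(\GG)$.  The string language $L(\GG)$ consists of the
strings that $\mathcal L$ relates, symbol by symbol, to the yield of a
derivation tree with root in~$I$.

\section{Greibach Grammars}

We need the quadratic Greibach normal form~\cite{Gre65,Ros67} with the
small addition that each nonterminal determines its first letter.

\begin{definition}
  A \emph{Greibach grammar} over an alphabet $\Delta$ consists of a
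  finite set $N$ of nonterminals, a map $\ell\colon N\to\Delta$, and a
  set of productions of the form $B\to\ell(B)\,v$ with $B\in N$ and
  $v\in N^{\le2}$.  For $J\subseteq N^*$, let $L(J)$ be the set of
  strings over $\Delta$ derivable from some element of~$J$.
\end{definition}

For completeness we include a proof of the normal form.  It is the
usual left-corner construction~\cite{RL70}.

\begin{lemma}\label{lem:gnf}
  For all context-free languages $L_1,\dots,L_m\subseteq\Delta^*$ there
  are a Greibach grammar and sets $J_1,\dots,J_m\subseteq N^{\le1}$ with
  $L_k=L(J_k)$ for each~$k$.
\end{lemma}

\begin{proof}
  We can take disjoint unions of grammars, so it suffices to treat one
  language~$L$.  Take a CFG in Chomsky normal form for
  $L\setminus\{\varepsilon\}$ with start symbol~$S_0$, and add
  $Y\to ZS_0$ for new nonterminals $Y,Z$.  For nonterminals $E,F$ let
  $M(E,F)=\{w\in\Delta^*: E\Rightarrow^*Fw\}$.  Then
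  $M(Y,Z)=L\setminus\{\varepsilon\}$, and $\varepsilon\in M(E,F)$ if and
  only if $E=F$.  In a parse tree for $E\Rightarrow^*F\delta w$ with
  $\delta\in\Delta$, the parents of the first two leaves apply
  productions $U\to FV$ and $W\to\delta$.  Hence
  \[
    M(E,F)\cap\delta\Delta^*
    =\bigcup_{U\to FV,\ W\to\delta}\delta\,M(V,W)\,M(E,U)\enspace.
  \]
  Let $N$ consist of the triples $(E,F,\delta)$, with
  $\ell(E,F,\delta)=\delta$.  Let $J(E,F)$ consist of the triples
  $(E,F,\delta)$ for all $\delta$, together with $\varepsilon$ if $E=F$.
  Take the productions $(E,F,\delta)\to\delta uu'$ for all $U\to FV$,
  $W\to\delta$, $u\in J(V,W)$, and $u'\in J(E,U)$.  By the displayed
  equation and induction on the length of strings, $(E,F,\delta)$
  generates $M(E,F)\cap\delta\Delta^*$, and so $L(J(E,F))=M(E,F)$.  The
  required set is $J(Y,Z)$, with $\varepsilon$ added if
  $\varepsilon\in L$.
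\end{proof}

\section{Decomposition into Spines}

Let $X$ be a finite set of \emph{sorts}.  A \emph{spine word} is a
string $\lambda_0\,[|_1y_1]\,\lambda_1\cdots[|_ny_n]\,\lambda_n$ with
$n\ge0$, $\lambda_k\in\Sigma$, and $y_k\in X$, where each $[|y]$ is one
letter.  Given a set $K$ of spine words and a family $T=(T_y)_{y\in X}$
of tree languages, let $K[T]$ be the set of trees obtained from words of
$K$ by replacing each $y_k$ with some tree $t_k\in T_{y_k}$.

\begin{definition}
  A \emph{spine system} consists of a finite set $X$, a start sort
  $S\in X$, and a context-free language $K_x$ of spine words for each
  $x\in X$.  Its \emph{solution} is the family $T$ with
  \begin{equation}\label{eq:sys}
    T_x=K_x[T]\qquad\text{for all }x\in X\enspace,
  \end{equation}
  and it \emph{generates} the tree language~$T_S$.
\end{definition}

There is exactly one solution, since \eqref{eq:sys} determines the
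membership of a tree from that of its proper subtrees.  The next lemma
says that an sCFTG is just a CFG when it is written in postfix notation
(compare~\cite[Section~6]{MS22}).

\begin{lemma}\label{lem:spines}
  Spine systems and sCFTGs generate the same tree languages.
\end{lemma}

\begin{proof}
  Let $\GG$ be an sCFTG.  Let $X$ consist of $N_0$ and all subtrees of
  right-hand sides that do not contain~$\hole$.  For each $r$ that is a
  right-hand side or lies in~$X$, fix a spine, starting at $\hole$ if
  $r$ contains it.  Let $\hat r$ be the postfix notation of $r$ along
  this spine, with $\hole$ omitted.  All side trees belong to~$X$, so we
  may regard $\hat r$ as a string of nonterminals, symbols of~$\Sigma$,
  and terminal letters~$[|y]$.  Consider the CFG with a production
  $B\to\hat r$ for each production $B\to r$ of~$\GG$, and let $K_x$ be
  the set of terminal strings it derives from~$\hat x$.  These strings
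  are spine words.

  We claim that $\GG$ derives a tree $t$ (possibly with nonterminals)
  from $x\in X$ if and only if $t$ arises from a sentential form $w$ of
  $\hat x$ by replacing each side tree $y$ with a tree derivable
  from~$y$.  The condition is sufficient because every step of the CFG
  is a step of $\GG$ in postfix notation.  It is necessary by induction
  on the length of the derivation.  Indeed, a step of $\GG$ either takes
  place in a side tree and leaves $w$ unchanged, or it replaces a letter
  $B$ of $w$ by~$\hat r$.  If $t$ is a tree over~$\Sigma$, then $w$ is
  terminal.  So the sets of trees over $\Sigma$ derivable from the sorts
  solve~\eqref{eq:sys}, and $T_S=T(\GG)$.

  Conversely, let a spine system be given.  For $x\in X$ and
  $\alpha\in\Sigma$, the language $\{z:\alpha z\in K_x\}$ is
  context-free, also when each block $[|y]\,\sigma$ is taken as a single
  letter.  Choose CFGs over such blocks for these languages, with
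  disjoint nonterminals and start symbols $B_{x,\alpha}$.  Form an sCFTG
  in which these nonterminals are unary and the sorts are nullary.  Its
  productions are $x\to B_{x,\alpha}(\alpha)$ for all $x$ and~$\alpha$,
  and $B\to\hole\,v$, read in postfix notation, for each string
  production $B\to v$.  Applied to this sCFTG, the first half of the
  proof returns the given language $K_x$ for every given sort~$x$.  Hence
  the sCFTG generates~$T_S$.
\end{proof}

\begin{example}\label{ex:spines}
  Consider the sCFTG with the productions $S\to B(\alpha)$,
  $B\to\tau(B(\sigma(\beta,\hole)),\beta)$, and
  $B\to\tau(\sigma(\beta,\hole),\beta)$.  The corresponding CFG is
  \[
    S\to\alpha\,B\enspace,\qquad
    B\to[\bs\beta]\,\sigma\,B\,[\fs\beta]\,\tau\enspace,\qquad
    B\to[\bs\beta]\,\sigma\,[\fs\beta]\,\tau\enspace.
  \]
  Thus
  $K_S=\{\alpha\,([\bs\beta]\,\sigma)^n\,([\fs\beta]\,\tau)^n:n\ge1\}$
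  and $K_\beta=\{\beta\}$.
\end{example}

\section{CCG Construction}

Fix a spine system with solution~$T$, and let $T_{x,\sigma}$ be the set
of trees in $T_x$ with root label~$\sigma$.  When a rule is applied, the
same atom occurs in the last argument of the primary category and as the
target of the secondary one.  This atom will carry the labels of both.
We therefore regroup the spine words so that each letter describes a
pair of siblings.

Let $\Delta=\Sigma\times D\times X\times\Sigma$.  The letter
$(\lambda,|,y,\mu)$ stands for a spine node with label $\lambda$ whose
sibling lies on side $|$ and is the root of a tree in~$T_{y,\mu}$.  For
$x\in X$ and $\sigma\in\Sigma$, let $L_{x,\sigma}$ be the set of strings
$(\lambda_1,|_1,y_1,\mu_1)\cdots(\lambda_n,|_n,y_n,\mu_n)$ with $n\ge0$
such that
\[
  \lambda_1\,[|_1y_1]\cdots\lambda_n\,[|_ny_n]\,\sigma\in K_x\enspace.
\]
This language is context-free, as it arises from $K_x$ by a quotient and
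an inverse homomorphism.  By~\eqref{eq:sys},
\begin{equation}\label{eq:shift}
  T_{x,\sigma}=\bigl\{\lambda_1\,[|_1t_1]\cdots\lambda_n\,[|_nt_n]\,\sigma
  \;:\;(\lambda_k,|_k,y_k,\mu_k)_{k=1}^n\in L_{x,\sigma},\
  t_k\in T_{y_k,\mu_k}\bigr\}\enspace.
\end{equation}

Lemma~\ref{lem:gnf} provides a Greibach grammar over $\Delta$ and sets
$J_{x,\sigma}\subseteq N^{\le1}$ with $L(J_{x,\sigma})=L_{x,\sigma}$.
For each $\sigma\in\Sigma$ we add to it a new nonterminal $\bot_\sigma$
with the single production $\bot_\sigma\to(\sigma,\fs,S,\sigma)$.  Only
the last two components of this letter will matter.  For $B\in N$ we
write
\[
  \ell(B)=(\lambda_B,|_B,y_B,\mu_B)\enspace,\qquad
  T_B=T_{y_B,\mu_B}\enspace,\qquad J_B=J_{y_B,\mu_B}\enspace.
\]

The atoms of the CCG are the copies $B^i$ of the nonterminals $B\in N$
in two \emph{colors} $i\in\{0,1\}$.  A string of nonterminals is turned
into a sequence of arguments, with its first symbol last:
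\[
  \args{B_1\cdots B_k}^i=|_{B_k}B_k^i\cdots|_{B_1}B_1^i\enspace.
\]
For a production $p=(B\to\ell(B)\,v)$, a color~$i$, and $u\in N^*$, we
define the categories
\[
  p^i=B^i\,\args v^i\qquad\text{and}\qquad
  p^i\cdot u=B^i\,\args v^i\,\args u^{1-i}\enspace.
\]
The colors show where $p^i$ ends, so the category $p^i\cdot u$
determines $p$, $i$, and~$u$.  Along a spine, $p^i$ will stay fixed and
$u$ will be the stack.

\begin{definition}\label{def:ccg}
  The CCG $\GG'$ and the category relabeling $\rho$ are given as
  follows.
  \begin{enumerate}[label=(\roman*)]
  \item The rules are all rules of degree at most~$2$ in which
    $c,c_1,\dots,c_k$ are atoms of one color and the target $a$ of the
    primary category has the other color.
  \item Let $c$ be a category with target~$B^i$.  If its last argument
    has the form $|\,C^{1-i}$, then $\rho(c)=\lambda_C$.  In all other
    cases $\rho(c)=\mu_B$.
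  \item The lexical categories are the $p^i\cdot u$ with $u\in J_B$,
    where $B$ is the left-hand side of~$p$.  The lexicon assigns each
    such category $c$ to the symbol~$\rho(c)$.
  \item The initial atoms are the $\bot_\sigma^0$ with $\sigma\in\Sigma$.
  \end{enumerate}
\end{definition}

A rule application is now the same thing as a step of a leftmost
derivation.

\begin{lemma}\label{lem:step}
  The rule instances whose two inputs are of the form $p^i\cdot u$ are
  exactly the following: for a production $q=(C\to\ell(C)\,v)$, the
  primary category $p^i\cdot Cu$ combines with $q^{1-i}$ on side $|_C$
  into $p^i\cdot vu$.  Consequently, every category in a derivation tree
  is of the form $p^i\cdot u$.
\end{lemma}

\begin{proof}
  These are rule instances, because $v$ has length at most~$2$ and
  $\args u^{1-i}\args v^{1-i}=\args{vu}^{1-i}$.  Conversely, the last
  argument of a primary category differs in color from its target.  So
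  the primary category is some $p^i\cdot Cu$, and it ends in
  $|_CC^{1-i}$.  The secondary category has target $C^{1-i}$ and only
  one color, so it is $q^{1-i}$ for a production $q$ of~$C$.  The last
  statement follows by induction from the leaves.
\end{proof}

\begin{lemma}\label{lem:main}
  Let $p$ be a production with left-hand side $B$, and let $i$ be a
  color.  A tree $t$ is the image under $\rho$ of a derivation tree with
  root $p^i$ if and only if $t\in T_B$.
\end{lemma}

\begin{proof}
  We use induction on the size of~$t$, for all $p$ and $i$ at once.
  By~\eqref{eq:der} and Lemma~\ref{lem:step}, the derivation trees with
  root $p^i$ are exactly the trees
  \[
    (p^i\cdot u_0)\,[|_{C_1}d_1]\,(p^i\cdot u_1)\cdots
    [|_{C_n}d_n]\,(p^i\cdot u_n)
  \]
  with the following properties: $u_0\in J_B$ and $u_n=\varepsilon$; the
  string $u_k$ arises from $u_{k-1}$ by replacing its first symbol $C_k$
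  with~$v_k$, for some production $q_k=(C_k\to\ell(C_k)\,v_k)$; and
  $d_k$ is a derivation tree with root~$q_k^{1-i}$.  The first two
  properties say that $q_1,\dots,q_n$ is a leftmost derivation of
  $\ell(C_1)\cdots\ell(C_n)$ from an element of~$J_B$.  So the strings
  $\ell(C_1)\cdots\ell(C_n)$ that occur are exactly those of
  $L(J_B)=L_{y_B,\mu_B}$.

  Since $\rho(p^i\cdot u_{k-1})=\lambda_{C_k}$ and $\rho(p^i)=\mu_B$, the
  displayed tree is relabeled to
  \[
    \lambda_{C_1}\,[|_{C_1}t_1]\cdots\lambda_{C_n}\,[|_{C_n}t_n]\,\mu_B
  \]
  with $t_k=\rho(d_k)$.  By the induction hypothesis, a proper subtree
  $t_k$ of $t$ is the image of a derivation tree with root $q_k^{1-i}$ if
  and only if $t_k\in T_{C_k}$.  The claim is now
  equation~\eqref{eq:shift} for $(x,\sigma)=(y_B,\mu_B)$.
\end{proof}

\begin{theorem}\label{thm:main}
  For every sCFTG $\GG$ one can construct a CCG $\GG'$ and a category
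  relabeling $\rho$ with $T_\rho(\GG')=T(\GG)$.  The CCG has only
  first-order categories, rules of degree at most~$2$, lexical
  categories of arity at most~$3$, and no $\varepsilon$-entries.
  Moreover, $L(\GG')$ is the set of yields of~$T(\GG)$.
\end{theorem}

\begin{proof}
  Apply Definition~\ref{def:ccg} to the spine system that
  Lemma~\ref{lem:spines} gives for~$\GG$.  The initial atom
  $\bot_\sigma^0$ equals $p^0$ for the production $p$ of~$\bot_\sigma$,
  and $T_{\bot_\sigma}=T_{S,\sigma}$.  Lemma~\ref{lem:main} yields
  $T_\rho(\GG')=\bigcup_{\sigma\in\Sigma}T_{S,\sigma}=T(\GG)$.  A lexical
  category $p^i\cdot u$ has at most two arguments from $p$ and one
  from~$u$, and the other bounds hold by definition.  The last statement
  holds because a lexical category $c$ is assigned only to~$\rho(c)$.
\end{proof}

\begin{example}
  In Example~\ref{ex:spines} we have
  $L_{S,\tau}=\{\delta_1\delta_2^m\delta_3\delta_4^m:m\ge0\}$, where
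  \[
    \delta_1=(\alpha,\bs,\beta,\beta),\quad
    \delta_2=(\sigma,\bs,\beta,\beta),\quad
    \delta_3=(\sigma,\fs,\beta,\beta),\quad
    \delta_4=(\tau,\fs,\beta,\beta).
  \]
  A suitable Greibach grammar has the productions $U\to\delta_1V$,
  $U\to\delta_1W$, $V\to\delta_2VZ$, $V\to\delta_2WZ$, $W\to\delta_3$,
  and $Z\to\delta_4$, with $J_{S,\tau}=\{U\}$ and
  $J_{\beta,\beta}=\{\varepsilon\}$.  The derivation tree for
  $\tau(\tau(\sigma(\beta,\sigma(\beta,\alpha)),\beta),\beta)$ has the
  following spine, listed from the leaf to the root.
  \[
    \begin{array}{lcll}
      \text{spine category}&\text{label}&\text{secondary category}
        &\text{production}\\ \hline
      \rule{0pt}{2.6ex}\bot_\tau^0\bs U^1&\alpha&U^1\bs V^1
        &U\to\delta_1V\\
      \bot_\tau^0\bs V^1&\sigma&V^1\fs Z^1\fs W^1&V\to\delta_2WZ\\
      \bot_\tau^0\fs Z^1\fs W^1&\sigma&W^1&W\to\delta_3\\
      \bot_\tau^0\fs Z^1&\tau&Z^1&Z\to\delta_4\\
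      \bot_\tau^0&\tau&&
    \end{array}
  \]
  All four secondary categories are lexical and have label~$\beta$.  The
  categories $U^1\bs V^1$ and $\bot_\tau^0\bs V^1$ end in the same
  argument, and the colors tell $\rho$ to label the first by its target
  and the second by that argument.
\end{example}

\section{Strong Equivalence}

The converse of Theorem~\ref{thm:main} is due to Kuhlmann, Maletti, and
Schiffer~\cite{KMS22}.  With spine systems it reduces to the familiar
observation that a CCG manipulates a stack over a finite set of
arguments~\cite{VW94}.

\begin{lemma}\label{lem:converse}
  For every CCG $\GG$ and category relabeling $\rho$, the tree language
  $T_\rho(\GG)$ is generated by a spine system.
\end{lemma}

\begin{proof}
  Let $\Gamma$ be the finite set of arguments of lexical categories.
  Every argument of the output of a rule is an argument of an input, so
  all categories in derivation trees have their arguments in~$\Gamma$.  A
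  secondary category in such a tree has the form
  $c\,|_1c_1\cdots|_kc_k$, where $|c\in\Gamma$ for some slash and $k$ is
  the degree of a rule.  Its arity is therefore bounded by a
  constant~$m$.  Let $X$ be the finite set of categories of arity at
  most $m$ with arguments in~$\Gamma$.  It includes all atoms.

  For $x\in X$, let $K_x$ consist of the words
  $\rho(c_0)\,[|_1y_1]\,\rho(c_1)\cdots[|_ny_n]\,\rho(c_n)$ such that
  $c_0$ is lexical, $c_n=x$, and for each $k$ some rule combines the
  primary category $c_{k-1}$ with $y_k\in X$ on side $|_k$ into~$c_k$.  A
  push-down automaton accepts $K_x$ as follows.  It guesses $c_0$ and
  stores the current category, with the target in its state and the
  arguments on its stack, the last one on top.  The state and the top of
  the stack determine the label of this category.  Together with the
  next letter $[|y]$ they also determine whether a rule applies.
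  Applying it pops one argument and pushes some arguments of~$y$.  At
  the end the automaton empties its stack to check that the stored
  category is~$x$.  Thus $K_x$ is context-free.

  By~\eqref{eq:der}, the sets of relabeled derivation trees with root
  $x\in X$ solve~\eqref{eq:sys}.  It remains to add a start sort $S$
  with $K_S=\bigcup_{a\in I}K_a$.
\end{proof}

Since the automaton guesses~$c_0$, the proof also works if a leaf $c_0$
may receive any label from a finite set depending on~$c_0$.  In
particular, leaves and inner nodes may be relabeled by different maps.

\begin{theorem}\label{thm:equiv}
  For a tree language $T$ the following are equivalent.
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item $T$ is generated by an sCFTG.
  \item $T=T_\rho(\GG)$ for a CCG $\GG$ and a category
    relabeling~$\rho$.
  \item The same holds for a CCG with first-order categories, rules of
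    degree at most~$2$, and lexical categories of arity at most~$3$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Theorem~\ref{thm:main} shows that (i) implies~(iii), which trivially
  implies~(ii).  Lemmas~\ref{lem:converse} and~\ref{lem:spines} show
  that (ii) implies~(i).
\end{proof}

As in~\cite{MS22}, TAG means non-strict TAG, in which an adjoined tree
need not repeat the label of the adjunction site at its root and foot.
Kepser and Rogers~\cite{KR11} proved that these grammars generate the
same tree languages as sCFTGs.  This gives the following.

\begin{corollary}
  A language of binary trees is generated by a TAG if and only if it
  equals $T_\rho(\GG)$ for a CCG $\GG$ and a category
  relabeling~$\rho$.  The CCG can be chosen as in
  Theorem~\ref{thm:main}.
\end{corollary}

Finally we recover the consequence for strings drawn in~\cite{MS22}.
The removal of empty leaves from spine grammars is due to
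Fujiyoshi~\cite{Fuj04}; we carry it out on spine systems.

\begin{corollary}
  For $L\subseteq\Sigma^*\setminus\{\varepsilon\}$ the following are
  equivalent.
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item $L=L(\GG)\setminus\{\varepsilon\}$ for a CCG $\GG$ that may have
    $\varepsilon$-entries.
  \item $L$ is the set of yields of the tree language of an sCFTG.
  \item $L=L(\GG)$ for a CCG $\GG$ as in Theorem~\ref{thm:main}.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Only the implication from (i) to (ii) is left to prove.  Represent
  $\varepsilon$ by a new symbol~$e$.  In the derivation trees of~$\GG$,
  give all inner nodes one fixed label from~$\Sigma$, and label each leaf
  by any symbol to which the lexicon assigns its category.
  Lemma~\ref{lem:converse} and the remark after it give a spine system
  $(K_x)$ with solution $T$ such that $L(\GG)$ is obtained from the
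  yields of $T_S$ by erasing~$e$.

  Call a tree \emph{void} if all its leaves are~$e$.  To \emph{prune} a
  non-void tree, delete each maximal void subtree and replace its parent
  by the remaining child.  Let $T^-_x$ consist of the pruned non-void
  trees of~$T_x$.  Then $L$ is the set of yields of~$T^-_S$.  Let
  $\tilde K_x$ be the context-free language obtained from $K_x$ by
  optionally deleting blocks $[|y]\,\sigma$ for which $T_y$ contains a
  void tree.  Pruning along the spine shows that $T^-_x$ consists
  exactly of
  \begin{enumerate}[label=(\alph*)]
  \item the trees in $\{w\}[T^-]$, where $w\in\tilde K_x$ does not begin
    with~$e$, and
  \item the trees $s\,z'$, where $e\,[|y]\,\sigma\,z\in\tilde K_x$,
    $s\in T^-_y$, and $z'$ arises from $z$ by replacing its sorts with
    trees from~$T^-$.
  \end{enumerate}
  In case~(b), the tree $s$ comes from the lowest non-void side tree.
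  Let $K'_x$ be the language generated from $x$ by the productions
  $x\to w$ for the words in~(a) and $x\to y\,z$ for those in~(b).  For
  fixed $x$ and $y$ the strings $w$ and $z$ range over context-free
  sets, so $K'_x$ is context-free.  Induction on the size of the
  unpruned tree gives $T^-_x\subseteq K'_x[T^-]$, and induction on the
  derivation of a word of $K'_x$ gives the reverse inclusion.  So $T^-$
  is the solution of the spine system $(K'_x)$, and
  Lemma~\ref{lem:spines} yields~(ii).
\end{proof}

\section{Conclusion}

The translation from sCFTG to CCG consists of writing the productions in
postfix notation, regrouping the letters into pairs of siblings, and
passing to Greibach normal form.  The bound~$2$ on the rule degree is the
bound of that normal form, and a lexical category needs one further
argument to start its own spine.  Each step increases the size of the
grammar only polynomially, as does the construction in~\cite{MS22}.
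Apart from the colors of the atoms, the rules of the resulting CCG do not
depend on the given grammar; its productions are recorded entirely in the
lexicon.  Some restriction of the rules is unavoidable, since
prefix-closed CCG without target restrictions is weaker than
TAG~\cite{KKS15}.  Definition~\ref{def:ccg} shows that rules which inspect
one bit of each atom are enough.

\end{document}
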